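\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide,microtype,amsthm,amsmath,amssymb,hyperref}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\NC}{NonConstant}
\DeclareMathOperator{\Another}{Another}
\DeclareMathOperator{\Unique}{Unique}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tE}{\mathbb{E}}
\newcommand{\tF}{\mathbb{F}}
\newcommand{\tL}{\mathbb{L}}
\newcommand{\tP}{\mathbb{P}}
\newcommand{\tU}{\mathbb{U}}
\newcommand{\tup}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

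\begin{document}
\title{The complexity of non-constant and unique solutions\\ to finite-domain CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constraint satisfaction problem (CSP) asks for an assignment of labels from a
finite domain to variables, subject to local constraints. Often some solutions
are known in advance, for instance the constant ones, and the question is
whether there is any other. With two labels, excluding the constant assignments
gives the surjective CSP, which was classified by Creignou and H\'ebrard and, in
the valued setting, by Fulla, Uppman, and \v{Z}ivn\'y.

We prove a dichotomy on \emph{every} finite domain. For each finite constraint
language, deciding whether an instance has a non-constant solution is in P or is
NP-complete. The same holds for deciding whether it has a solution outside a
given list of fixed length. Deciding whether it has exactly one solution is in P
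or is coNP-hard. The borderline is an explicit, decidable condition.

These complexities are not determined by polymorphisms, and some tractable
languages become NP-hard when constants are added. Tractability then comes from
the ability to subtract one solution from another. Our main contribution is a
proof that one consistency algorithm exploits every such subtraction, and that
there is no further source of tractability unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

An \emph{instance} of the constraint satisfaction problem (CSP) over a finite
\emph{domain} $D$ has a finite set of variables $V$ and a finite set of
\emph{constraints}. Each constraint requires a tuple of variables, its
\emph{scope}, to lie in a given relation on $D$. A \emph{solution} is an
assignment $V\to D$ that meets all the requirements. A finite set $\Lambda$ of
relations is called a \emph{language}, and $\CSP(\Lambda)$ is the problem of
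deciding whether an instance built from $\Lambda$ has a solution. Bulatov
\cite{Bulatov} and Zhuk \cite{Zhuk} proved that $\CSP(\Lambda)$ is always in P
or NP-complete.

Their theorem says little about instances that come with an obvious solution. A
homogeneous linear system is solved by the zero vector, and every group has a
trivial homomorphism to every other group. In such cases one wants to know
whether there is anything else. The question takes three standard forms.
\begin{itemize}
\item $\NC(\Lambda)$: does a given instance have a non-constant solution?
\item $\Another_k(\Lambda)$: given an instance and a list of $k$ solutions, is
there a solution that is not on the list?
\item $\Unique(\Lambda)$: does a given instance have exactly one solution?
\end{itemize}

For $D=\{0,1\}$, non-constant means surjective. Creignou and H\'ebrard
\cite{CH} classified this case, and Juban \cite{Juban} classified the Boolean
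problems $\Another_1$ and $\Unique$. Fulla, Uppman, and \v{Z}ivn\'y \cite{FUZ}
extended the first classification to valued constraints. They asked about
larger domains and identified the obstacle. The algebraic approach to CSPs
passes to a core, adds the constant relations $\{d\}$, $d\in D$, and introduces
auxiliary variables. Each of these steps can create or destroy the solutions one
is looking for.

For an example of what happens on larger domains, let
$D=\{a,b\}\cup\mathbb{Z}_3$ and
\begin{equation}\label{eqExample}
R=\{(b,a,a),(a,b,a),(a,a,b)\}\ \cup\ \{(x,y,z)\in\mathbb{Z}_3^3 \mid x+y+z=0\}\,.
\end{equation}
With constants, $R$ expresses 1-in-3-SAT. Nevertheless $\NC(\{R\})$ is in P. A
disconnected instance has a non-constant solution with values $0$ and $1$. In a
connected instance, every solution stays within $\mathbb{Z}_3$ or within
$\{a,b\}$. Gaussian elimination finds a non-constant solution of the first kind
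if there is one. If there is none, then the system of equations $x+y+z=1$ has at
most three solutions, because any two of them differ by a constant. Reading $a$
as $0$ and $b$ as $1$, every solution of the second kind is among these three,
and we check them all. So the hard part of the language is harmless: two
solutions to it can be \emph{subtracted} to give a solution of an easier kind.

\subsection*{Contributions}

\paragraph{Complexity classification}
We show that $\NC(\Lambda)$ and $\Another_k(\Lambda)$ are in P or NP-complete
for every language $\Lambda$ on every finite domain. Both results follow from
one theorem about CSPs with a bounded number of excluded assignments
(Theorem~\ref{thmMain}). We call the tractable languages \emph{Taylor up to
differences} (Definition~\ref{defTUD}). Roughly, every part of the language must
either map non-trivially into a tractable CSP with constants, or admit an
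operation that is non-trivial but returns an excluded assignment when its
arguments coincide.

\paragraph{Tractability}
The difficulty is that a subtraction need not lead to an easier problem, as it
did in \eqref{eqExample}. The differences may lie in the very part of the
language we started from. We study a minimal structure in which this happens and
show that it is either \emph{additive} or has an \emph{absorbing}
multiplication. In both cases we extract a tractable CSP from it. The resulting
algorithm is a two-level singleton consistency test, with the Bulatov--Zhuk
algorithm as a subroutine.

\paragraph{Hardness}
If a language is not Taylor up to differences, we find a gadget in which every
non-trivial solution is already non-trivial on a fixed set of variables. These
variables replace the missing constants.

\paragraph{Uniqueness}
The consistency test does not need to know the excluded solution. This gives a
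dichotomy for $\Unique(\Lambda)$ as well (Theorem~\ref{thmUnique}), although no
solution is supplied and $\CSP(\Lambda)$ may be NP-hard.

\paragraph{Approximability}
For valued languages with a constant optimum, the case that required new ideas
in \cite{FUZ}, we determine on every finite domain whether the best non-constant
assignment can be approximated within any finite factor
(Corollary~\ref{corValued}). We do not classify the \emph{exact} valued problem,
nor the problem of using all labels when $|D|\ge3$.

\subsection*{Related work}

To our knowledge, none of the three problems had been classified beyond the
Boolean domain. Lagerkvist and Nordh \cite{LN} gave a new proof of Juban's
theorem and obtained partial results on $\Unique(\Lambda)$ for larger domains.

For surjective CSPs on larger domains, Chen \cite{Chen} gave an algebraic
sufficient condition for hardness. Zhuk \cite{ZhukRainbow} proved that the
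No-Rainbow problem is NP-complete. He also showed that surjective CSPs can be
easier than the corresponding CSPs with constants, and that polymorphisms do not
determine their complexity. Matl and \v{Z}ivn\'y \cite{MZ} extended the tractable
valued class of \cite{FUZ} to larger domains.

Several of our tools are borrowed. The hardness gadget is the usual encoding by
powers of a structure (see \cite{BBKO}), used globally as in \cite{Chen}.
Singleton consistency is due to Debruyne and Bessi\`ere \cite{DB}, and it was
combined with algebraic relaxations in, for example, \cite{CZ}. Our choice of a
minimal structure, and its division into two cases, follow the spirit of tame
congruence theory \cite{HM}. The last step of the absorbing case is a variant of
the binary absorption argument \cite{BK,Zhuk}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. All relations in a language are assumed to be
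non-empty, and all instances to have at least one variable.

\subsection{Marked languages}

\begin{definition}
Let $k\ge1$. A \emph{marked language} $\Gamma$ consists of a non-empty set
$M\subseteq D^k$ of \emph{marks} and a finite set of \emph{marked relations}. A
marked relation is a relation on $D$ together with a mark for each of its
coordinates.

An instance of $\NT(\Gamma)$ is a CSP instance in which every variable $v$ has a
mark $\tau(v)\in M$, and every constraint applies a marked relation to variables
with the prescribed marks. The assignments $z_1,\dots,z_k$ given by
$z_i(v)=\tau(v)_i$ are called \emph{trivial}. The problem is to decide whether
there is a non-trivial solution.
\end{definition}

Trivial assignments need not be solutions. To obtain $\NC(\Lambda)$, take
$k=|D|$ and a single mark that lists $D$. To obtain $\Another_k(\Lambda)$, take
$M=D^k$, and mark each $R\in\Lambda$ in all the ways that come from $k$ tuples of
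$R$: the mark of a coordinate lists the entries of these tuples at that
coordinate. We denote the latter marked language by $\Lambda^{(k)}$.

\subsection{Templates and maps}

Let $I$ be an instance of $\NT(\Gamma)$. Its variables and constraints are
together called \emph{positions}.

\begin{definition}
A \emph{template} $\tA$ over $I$ has a non-empty finite set $A_w$ at every
position $w$, such that $A_C\subseteq A_{v_1}\times\dots\times A_{v_n}$ whenever
$C$ is a constraint with scope $(v_1,\dots,v_n)$. The sets $A_v$ are its
\emph{sorts}. A \emph{solution} of $\tA$ picks an element of every sort so that
each scope receives a tuple of $A_C$. We write $\tD$ for the template whose
sorts are $D$ and whose set at $C$ is the relation of $C$.
\end{definition}

The solutions of $\tD$ are those of $I$. Subtemplates, unions, and products are
defined position by position, and $\pi_j$ denotes the $j$th projection of a
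tuple. A \emph{homomorphism} $f\colon\tA\to\tB$ is a family of functions
$f_v\colon A_v\to B_v$ that, applied coordinatewise, sends each $A_C$ into
$B_C$. We omit the subscript $v$ when it is clear. The \emph{image} of $f$ is the
subtemplate with sets $f(A_w)$, and $f$ is \emph{onto} if its image is $\tB$.
Since templates are finite, an endomorphism that is onto is an automorphism. The
\emph{size} of $\tA$ is $\sum_w|A_w|$.

\begin{definition}
An $m$-ary \emph{polymorphism} of $\tA$ is a homomorphism $\tA^m\to\tA$. An
$m$-ary \emph{map} on $\tA$ is a homomorphism $g\colon\tA^m\to\tD$. Its
\emph{diagonal} is the unary map $\diag g\colon x\mapsto g(x,\dots,x)$. The map
$g$ is \emph{trivial} if there is $i\in[k]$ such that $g_v$ has the constant
value $z_i(v)$ for every $v$; we then write $g=z_i$. A subtemplate of $\tD$ is
trivial if its inclusion map is.
\end{definition}

A \emph{minor} of a function $g$ is a function of the form
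$g(x_{\theta(1)},\dots,x_{\theta(m)})$ with $\theta\colon[m]\to[n]$. It has the
same diagonal as $g$.

\subsection{Siggers and cyclic operations}

An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$. It is \emph{cyclic}
if it has arity $p\ge2$ and $f(x_1,\dots,x_p)=f(x_2,\dots,x_p,x_1)$. A $4$-ary
operation is \emph{Siggers} if $f(a,r,e,a)=f(r,a,r,e)$ for all $a,r,e$. We use
two known results; see \cite{BKW} for a survey.

\begin{theorem}[\cite{Taylor,Siggers,KMM,BK}]\label{thmTaylor}
For a clone of idempotent operations on a finite set $A$, the following are
equivalent.
\begin{enumerate}
\item It contains a Siggers operation.
\item It contains a cyclic operation.
\item It contains a cyclic operation of every prime arity $p>|A|$.
\item There is no function from the clone to the projections on $\{0,1\}$ that
preserves arities and minors.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Bulatov,Zhuk}]\label{thmBZ}
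If an idempotent Siggers operation preserves every relation of a language
$\Lambda$, then $\CSP(\Lambda)$ is solvable in polynomial time.
\end{theorem}

The idempotent polymorphisms of a template act faithfully on the product of its
sorts, so Theorem~\ref{thmTaylor} applies to them. A \emph{Taylor template} is a
subtemplate of $\tD$ that has an idempotent Siggers polymorphism.

\section{Results}

Section~\ref{ssecMain} states the classification, Section~\ref{ssecExamples}
illustrates the criterion, and Section~\ref{ssecValued} treats valued languages.

\subsection{Non-trivial and unique solutions}\label{ssecMain}

\begin{definition}\label{defTUD}
A \emph{difference map} is a non-trivial map whose diagonal is trivial. A marked
language $\Gamma$ is \emph{Taylor up to differences} (TUD) if, for every instance
$I$ of $\NT(\Gamma)$ and every template $\tA$ over $I$ that has a non-trivial
unary map, at least one of the following holds.
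\begin{itemize}
\item[(T)] $\tA$ has a non-trivial unary map whose image lies in a Taylor
template.
\item[(D)] $\tA$ has a difference map.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thmMain}
Let $\Gamma$ be a marked language on a finite domain. If $\Gamma$ is TUD, then
there is a polynomial-time algorithm that finds a non-trivial solution to a given
instance or reports that none exists. Otherwise, $\NT(\Gamma)$ is NP-complete.
It is decidable whether $\Gamma$ is TUD.
\end{theorem}

\begin{proof}
Hardness is Theorem~\ref{thmHard} and decidability is Lemma~\ref{lmDecidable},
both in Section~\ref{secHard}. The algorithm is given by Theorem~\ref{thmEasy} in
Section~\ref{secEasy}.
\end{proof}

\begin{corollary}
For every language $\Lambda$ on a finite domain and every $k\ge1$, each of
$\NC(\Lambda)$ and $\Another_k(\Lambda)$ is in P or is NP-complete.
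\end{corollary}

\begin{theorem}\label{thmUnique}
Let $\Lambda$ be a language on a finite domain. If $\Lambda^{(1)}$ is TUD, then
$\Unique(\Lambda)$ is in P. Otherwise, it is coNP-hard.
\end{theorem}

We prove Theorem~\ref{thmUnique} in Section~\ref{ssecAlgorithms}.

\subsection{Examples}\label{ssecExamples}

In the first two examples the instance has a single variable $v$ and a single
constraint with scope $(v,v,v)$, so a template is a set with one ternary
relation.

\begin{example}
Consider $\NC(\{R\})$ for the relation \eqref{eqExample}, and the template formed
by the first three tuples of $R$. Its only non-trivial unary map is the
inclusion. Its powers are connected, so an idempotent Siggers polymorphism of a
larger template would restrict to one of 1-in-3-SAT, which has none. Thus (T)
fails. Reading $a,b$ as $0,1\in\mathbb{Z}_3$, the map $x-y$ witnesses (D).
\end{example}

\begin{example}
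Let $K$ be a finite group. Take the relation $xy=z$, $k=1$, and the identity of
$K$ as the only mark. Then $\NT$ asks whether a finitely presented group has a
non-trivial homomorphism to $K$. We show that this language is TUD exactly when
$K$ is solvable. (NP-hardness for non-abelian simple groups is known
\cite{KS}. With constants, the problem is NP-complete for all non-abelian groups
\cite{GR}.)

Let $K$ be solvable. The values of a non-trivial unary map, on any template,
generate a subgroup that maps onto a subgroup of $K$ of some prime order $q$. On
the latter, the product of $q+1$ arguments is an idempotent cyclic polymorphism.
So (T) holds.

Otherwise $K$ has a perfect subgroup $H\neq1$, which we take as the template.
Maps are now group homomorphisms $H^m\to K$. The normal closure of the diagonal
of $H^m$ contains $[H,H]^m=H^m$, so (D) fails. If (T) held, there would be a
perfect subgroup $H'\ne1$ and an idempotent homomorphism $s\colon H'^4\to K$
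satisfying the Siggers identity. Its restrictions $\alpha_1,\dots,\alpha_4$ to
the four factors have pairwise commuting images, and the identity gives
$\alpha_3=\alpha_4$ and $\alpha_1\alpha_4=\alpha_2$. Hence $\alpha_3=\alpha_4$
has an abelian image and is trivial. Then so is $\alpha_1=\alpha_2$,
contradicting idempotence.
\end{example}

\begin{example}
Let $R_0$ be a Boolean relation that contains the zero tuple and for which the
Boolean problem $\NC(\{R_0\})$ is NP-complete \cite{CH}. On $D=\{0,1,2,3\}$, the
languages $\{R_0,\{2,3\}\}$ and $\{R_0\times\{2,3\}\}$ have the same
polymorphisms. The problem $\NC$ is NP-complete for the first. For the second,
every satisfiable instance with a constraint has a non-constant solution with
values $0$ and $2$, so the problem is in P. As in \cite{ZhukRainbow}, no
criterion in terms of polymorphisms of the language can therefore be correct
unless $\mathrm{P}=\mathrm{NP}$.
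\end{example}

\subsection{Approximability of valued CSPs}\label{ssecValued}

Let $\Phi$ be a finite set of functions
$\gamma\colon D^n\to\mathbb{Q}_{\ge0}\cup\{\infty\}$, and suppose that for some
label $d$ every $\gamma\in\Phi$ satisfies $\gamma(d,\dots,d)=0$. An instance is
a sum $\sum_{i=1}^q w_i\gamma_i(\tup{x}_i)$ with rational weights $w_i\ge0$,
where $0\cdot\infty=\infty$. We wish to minimise it over non-constant
assignments. Let $\Lambda$ consist of the relations
$\Feas(\gamma)=\{\tup{x}\mid\gamma(\tup{x})<\infty\}$ and
$\Opt(\gamma)=\{\tup{x}\mid\gamma(\tup{x})=0\}$ for $\gamma\in\Phi$.

\begin{corollary}\label{corValued}
If the marked language of $\NC(\Lambda)$ is TUD, then the minimum can be
approximated within a factor $O(q)$ in polynomial time. Otherwise, it is NP-hard
to decide whether the minimum is $0$.
\end{corollary}

\begin{proof}
For hardness, represent $\Feas(\gamma)$ by $\gamma$ with weight $0$ and
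$\Opt(\gamma)$ by $\gamma$ with weight $1$.

For the algorithm, let $I_\theta$ impose $\Opt(\gamma_i)$ if $w_i>\theta$ and
$\Feas(\gamma_i)$ otherwise. Find the least $\theta\in\{0,w_1,\dots,w_q\}$ for
which $I_\theta$ has a non-constant solution, and return that solution. If there
is no such $\theta$, the minimum is $\infty$. The value returned is $O(q\theta)$.
If $\theta>0$, every non-constant assignment of finite value violates
$\Opt(\gamma_i)$ for some $i$ with $w_i\ge\theta$, so the minimum is
$\Omega(\theta)$.
\end{proof}

\section{Hardness proofs}\label{secHard}

We first improve a template that violates Definition~\ref{defTUD}, so that the
non-trivial maps on it behave like its idempotent polymorphisms.

\begin{lemma}\label{lmRigid}
If $\Gamma$ is not TUD, then over some instance there is a non-trivial
subtemplate $\tB$ of $\tD$ with the following properties.
\begin{enumerate}
\item $\tB$ satisfies neither (T) nor (D).
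\item For every non-trivial unary map $d$ on $\tB$, there is a function
$h\mapsto\hat h$ from the maps on $\tB$ with diagonal $d$ to the idempotent
polymorphisms of $\tB$ that preserves arities and minors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tA$ have a non-trivial unary map and satisfy neither (T) nor (D). For each
non-trivial unary map $e$ on $\tA$, let $\tB_e\subseteq\tD$ be the union of the
images of all maps on $\tA$ with diagonal $e$.

Let $h$ be an $m$-ary map on $\tB_e$, and put $e'=(\diag h)\circ e$. If
$g_1,\dots,g_m$ are maps on $\tA$ with diagonal $e$, then
$h(g_1(\tup{x}_1),\dots,g_m(\tup{x}_m))$, on disjoint lists of arguments, is a
map on $\tA$ with diagonal $e'$. The images of these composite maps cover the
image of $h$. Since $\tA$ has no difference map, we conclude:
\begin{equation}\label{eqComposite}
\text{if $e'$ is trivial, then $h$ is trivial; otherwise, the image of $h$ lies in
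$\tB_{e'}$.}
\end{equation}

For non-trivial unary maps $e,e'$ on $\tA$, write $e\preceq e'$ if $e'=f\circ e$
for some unary map $f$ on $\tB_e$. By \eqref{eqComposite}, such an $f$ takes
values in $\tB_{e'}$, so $\preceq$ is a preorder. It is finite, and we fix $e$
such that $e\preceq e'$ implies $e'\preceq e$.

Among the endomorphisms $\rho$ of $\tB_e$ with $\rho\circ e=e$, choose one whose
image $\tB$ has the least size. After replacing $\rho$ with a power, we may
assume that it is the identity on $\tB$. The template $\tB$ contains the image of
$e$, so it is non-trivial. By minimality, every endomorphism $\alpha$ of $\tB$
with $\alpha\circ e=e$ is an automorphism.

A map $h$ on $\tB$ extends through $\rho$ to a map on $\tB_e$ with the same
image. By \eqref{eqComposite}, if $h$ is non-trivial then so is
$(\diag h)\circ e$. Thus $\tB$ has no difference map. Also, a witness of (T) for
$\tB$ would compose with $e$ to give one for $\tA$. This proves the first
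property.

Let $d$ be a non-trivial unary map on $\tB$. Then $e'=d\circ e$ is non-trivial
and $e\preceq e'$. Hence there is a homomorphism $f\colon\tB_{e'}\to\tB_e$ with
$f\circ e'=e$. By \eqref{eqComposite}, every map $h$ on $\tB$ with diagonal $d$
takes values in $\tB_{e'}$. The endomorphism $\alpha=\rho\circ f\circ d$ of $\tB$
satisfies $\alpha\circ e=e$, so it is an automorphism. We set
$\hat h=\alpha^{-1}\circ\rho\circ f\circ h$.
\end{proof}

\begin{theorem}\label{thmHard}
If $\Gamma$ is not TUD, then $\NT(\Gamma)$ is NP-complete.
\end{theorem}

\begin{proof}
Membership in NP is clear. Take $\tB$ from Lemma~\ref{lmRigid}. As (T) fails,
$\tB$ is not a Taylor template. By Theorem~\ref{thmTaylor}, there is a function
$\xi$ from its idempotent polymorphisms to the projections that preserves arities
and minors.

Each power $\tB^m$ can be read as an instance of $\NT(\Gamma)$. It has a variable
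with mark $\tau(v)$ for each element of $B_v^m$, and a copy of $C$ for each
element of $B_C^m$. Its solutions are exactly the $m$-ary maps on $\tB$.

We reduce from positive 1-in-3-SAT, which is NP-complete \cite{Schaefer}. Take
one copy of $\tB$, a copy of $\tB^2$ for each Boolean variable $x$, and a copy of
$\tB^3$ for each clause $c$. An assignment satisfying their constraints consists
of maps $d$, $h_x$, and $h_c$. By identifying variables, which have equal marks,
we impose
\begin{equation}\label{eqMinors}
h_x(a,a)=d(a),\quad h_{x_1}(a,b)=h_c(b,a,a),\quad h_{x_2}(a,b)=h_c(a,b,a),\quad
h_{x_3}(a,b)=h_c(a,a,b)
\end{equation}
for every $x$ and every clause $c=(x_1,x_2,x_3)$. The resulting instance has
linear size.

Given a satisfying assignment of the formula, let $d$ be the inclusion. Let $h_x$
be the second projection if $x$ is true and the first otherwise, and let $h_c$
project onto the true variable of $c$. This is a solution, and it is non-trivial
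because $d$ is.

Conversely, consider a non-trivial solution. All its maps have diagonal $d$. If
$d=z_i$, then they all equal $z_i$, because $\tB$ has no difference map; this
would make the solution trivial. Hence $d$ is non-trivial, and the projections
$\xi(\hat h_x)$ and $\xi(\hat h_c)$ are defined and satisfy the last three
identities in \eqref{eqMinors}. Declare $x$ true if $\xi(\hat h_x)$ is the second
projection. Then each clause has exactly one true position.
\end{proof}

\begin{lemma}\label{lmDecidable}
It is decidable whether $\Gamma$ is TUD.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is not TUD, and take $\tB$ from Lemma~\ref{lmRigid}. Merge
variables that have the same mark and the same sort. Then keep one copy of
constraints that have the same marked relation, scope, and set of tuples. The new
template is non-trivial. It satisfies neither (T) nor (D), since a witness could
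be copied back to $\tB$. So it suffices to inspect finitely many subtemplates of
$\tD$, up to renaming of positions.

For each of them, (T) is a finite condition. If $g$ is a difference map with
diagonal $z_i$, then $g_v(\tup{a})\neq z_i(v)$ for some $v$ and $\tup{a}$.
Identifying the arguments at which $\tup{a}$ has equal entries gives a difference
map of arity at most $|D|$. So (D) is a finite condition too.
\end{proof}

\section{Tractability of TUD languages}\label{secEasy}

Section~\ref{ssecConsistency} defines the consistency test. Its correctness,
Theorem~\ref{thmComplete}, is proved in
Sections~\ref{ssecMinimal}--\ref{ssecAbsorbing}. The algorithms follow in
Section~\ref{ssecAlgorithms}.

\subsection{Consistent templates}\label{ssecConsistency}

Let $\mathbf{S}$ be the direct product of all algebras $(B;s)$, where
$\emptyset\ne B\subseteq D$ and $s$ is an idempotent Siggers operation on $B$.
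Let $\mathcal{V}$ be the variety generated by $\mathbf{S}$, and let $\Fr(X)$ be
the free algebra of $\mathcal{V}$ on a non-empty finite set $X$. This algebra is
finite, and it has one element if $X$ does. A function $\alpha\colon X\to Y$
extends to a homomorphism $\alpha_*\colon\Fr(X)\to\Fr(Y)$.

In a Taylor template, the Siggers polymorphism turns every set $B_w$ into an
algebra of $\mathcal{V}$. Theorem~\ref{thmTaylor} applied to $\mathbf{S}$
therefore shows that
\begin{equation}\label{eqCyclic}
\text{every Taylor template has an idempotent cyclic polymorphism of each prime
arity $p>|\mathbf{S}|$.}
\end{equation}

\begin{definition}
A \emph{relaxed solution} of a template $\tA$ is a family of elements
$\omega_w\in\Fr(A_w)$, one for each position, such that
$(\pi_j)_*\,\omega_C=\omega_{v_j}$ whenever $v_j$ is the $j$th variable in the
scope of $C$. A template is \emph{$0$-consistent} if it has a relaxed solution.
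It is \emph{$(\ell+1)$-consistent} if, for every position $w$ and every
$a\in A_w$, it has an $\ell$-consistent subtemplate whose set at $w$ is $\{a\}$.
\end{definition}

A solution, viewed as a template of singletons, is $\ell$-consistent for every
$\ell$. An $(\ell+1)$-consistent template is $\ell$-consistent. In a
$1$-consistent template, $\pi_j(A_C)=A_{v_j}$ for every constraint $C$ and every
$j$.

\begin{lemma}\label{lmClosure}
Products and homomorphic images of $\ell$-consistent templates are
$\ell$-consistent.
\end{lemma}

\begin{proof}
Let $\ell=0$. A homomorphism $f$ commutes with projections, so it sends a relaxed
solution $(\omega_w)$ to a relaxed solution $(f_*\omega_w)$. For products, let
$\omega\in\Fr(X)$ and $\omega'\in\Fr(Y)$. Define $\omega\otimes\omega'$ as the
image of $\omega$ under the homomorphism $\Fr(X)\to\Fr(X\times Y)$ that sends a
generator $x$ to $(y\mapsto(x,y))_*\,\omega'$. For all functions $\alpha$ on $X$
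and $\beta$ on $Y$ we have
\[
(\alpha\times\beta)_*(\omega\otimes\omega')=\alpha_*\omega\otimes\beta_*\omega'\,,
\]
because both sides are homomorphisms in $\omega$ that agree on the generators.
Taking $\alpha$ and $\beta$ to be projections shows that
$(\omega_w\otimes\omega'_w)$ is a relaxed solution of the product.

For the inductive step, a witness for a pair $(a,a')$ in a product is the product
of witnesses for $a$ and $a'$. A witness for $f(a)$ in an image is the image of a
witness for $a$.
\end{proof}

\begin{lemma}\label{lmEvaluate}
Let $\tA$ be $0$-consistent and let $f$ be a homomorphism from $\tA$ to a Taylor
template. Then the instance has a solution that takes the value $f(a)$ at every
variable whose sort in $\tA$ is a singleton $\{a\}$.
\end{lemma}

\begin{proof}
Let $\tB$ be the Taylor template. At each position, extend $f$ to a homomorphism
of algebras $\Fr(A_w)\to B_w$. These homomorphisms commute with projections, as
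they do so on the generators. Apply them to a relaxed solution.
\end{proof}

\begin{lemma}\label{lmCompute}
Fix $\ell$. Given a subtemplate of $\tD$, one can compute its greatest
$\ell$-consistent subtemplate, or report that there is none, in polynomial time.
\end{lemma}

\begin{proof}
Let $\ell=0$. A template is $0$-consistent if any of its subtemplates is, so we
only need to test for a relaxed solution. The sets $A_w$ have size at most some
$n_0$ depending on $\Gamma$. By numbering their elements, we identify each
$\Fr(A_w)$ with a subalgebra of $\Fr([n_0])$. The test is then a CSP on the fixed
domain $\Fr([n_0])$ whose relations are subalgebras and graphs of homomorphisms.
They are preserved by the Siggers operation, so Theorem~\ref{thmBZ} applies.

For $\ell\ge1$, repeat the following step while possible. Find a position $w$ and
$a\in A_w$ such that no $(\ell-1)$-consistent subtemplate of the current template
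has the set $\{a\}$ at $w$. Delete $a$, together with the tuples that use it if
$w$ is a variable. No element of an $\ell$-consistent subtemplate is ever
deleted. If no set becomes empty, the final template is $\ell$-consistent.
\end{proof}

Given an instance, choose one variable for each mark that occurs in it, and call
these variables \emph{roots}. Two trivial assignments that agree on the roots are
equal. A template is \emph{rooted} if its sorts at the roots are singletons.
Subtemplates, products, and images of rooted templates are rooted.

\begin{lemma}\label{lmWitness}
Let $f$ be a non-trivial unary map on a rooted template $\tA$. There are a
variable $v$ and $a\in A_v$ such that every assignment that agrees with $f$ on
the roots and has the value $f(a)$ at $v$ is non-trivial.
\end{lemma}

\begin{proof}
At most one trivial assignment $z$ agrees with $f$ on the roots. If there is
none, any $v$ and $a$ will do. Otherwise choose them so that $f(a)\neq z(v)$.
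\end{proof}

\begin{theorem}\label{thmComplete}
Let $\Gamma$ be TUD and let $I$ be an instance of $\NT(\Gamma)$. If $\tD$ has a
non-trivial rooted $2$-consistent subtemplate, then $I$ has a non-trivial
solution.
\end{theorem}

\subsection{A minimal template}\label{ssecMinimal}

Until the end of Section~\ref{ssecAbsorbing}, we assume the hypotheses of
Theorem~\ref{thmComplete} and suppose, for a contradiction, that \emph{every
solution of $I$ is trivial}. Templates are over $I$ unless stated otherwise.

\begin{lemma}\label{lmNoT}
No rooted $1$-consistent template satisfies (T).
\end{lemma}

\begin{proof}
Let $f$ witness (T), and take $v$ and $a$ from Lemma~\ref{lmWitness}. Applying
Lemma~\ref{lmEvaluate} to a $0$-consistent subtemplate with sort $\{a\}$ at $v$
gives a non-trivial solution of $I$.
\end{proof}

Call a template \emph{pointed} if it is rooted and has exactly one solution. We
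denote this solution, and each of its values, by $0$. Products of pointed
templates are pointed, and homomorphisms between pointed templates send $0$ to
$0$. A rooted subtemplate of $\tD$ has at most one solution, since its solutions
are trivial and agree on the roots.

Let $g$ be a map on a pointed template. Its image contains the solution
$g(0,\dots,0)$, so the image is pointed. This solution is trivial, and we denote
it by $0$ as well. We say that a map or a polymorphism \emph{vanishes} on a tuple
if it takes the value $0$ there, and that it is \emph{zero} if it vanishes on all
tuples of all sorts. Thus a map on a pointed template is trivial if and only if
it is zero.

\begin{lemma}\label{lmMinimal}
There is a non-trivial pointed $2$-consistent subtemplate $\tL$ of $\tD$ with the
following properties.
\begin{enumerate}
\item[(L1)] Every non-zero polymorphism of $\tL$ is onto. In particular, every
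non-zero unary polymorphism is an automorphism.
\item[(L2)] For every non-zero map $g$ on $\tL$, there is a homomorphism $h$ from
a power of the image of $g$ onto $\tL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the finite set of non-trivial pointed $2$-consistent
subtemplates of $\tD$. By Lemma~\ref{lmNoT}, the template in the hypothesis of
Theorem~\ref{thmComplete} has a difference map. The diagonal of this map is a
trivial assignment that sends a tuple of each constraint into its relation, so
it is a solution contained in the image. By Lemma~\ref{lmClosure}, the image
belongs to $\mathcal{K}$. Hence $\mathcal{K}$ is non-empty.

For $\tA\in\mathcal{K}$, the image $\tA'$ of any non-zero map on $\tA$ is again
in $\mathcal{K}$; write $\tA\Rightarrow\tA'$. Composing maps on disjoint lists of
arguments shows that $\Rightarrow$ is a preorder. Choose an equivalence class
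from which no other class can be reached, and let $\tL$ be a member of it of the
least size. Property (L2) holds by the choice of the class. The image of a
non-zero polymorphism of $\tL$ is a subtemplate of $\tL$ in the same class, which
gives (L1).
\end{proof}

With $g$ and $h$ as in (L2), we call
\begin{equation}\label{eqReturn}
h\bigl(g(\tup{x}_1),\dots,g(\tup{x}_n)\bigr)
\end{equation}
a \emph{return} of $g$. It is a non-zero polymorphism of $\tL$, and it vanishes
whenever $g$ vanishes on each of $\tup{x}_1,\dots,\tup{x}_n$.

A polymorphism $\mu(\tup{x},\tup{y})$, with its arguments divided into two
non-empty blocks, is \emph{absorbing} if it vanishes whenever one of the blocks
consists of zeros. We obtain a contradiction first when every absorbing
polymorphism of $\tL$ is zero, and then when some is not.

\subsection{The additive case}\label{ssecAdditive}

In this section, every absorbing polymorphism of $\tL$ is zero. We show that
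$\tL$ is then a Taylor template. An \emph{axis tuple} is a tuple with at most one
non-zero entry.

\begin{lemma}\label{lmAxis}
A map on $\tL$ that vanishes on all axis tuples is zero.
\end{lemma}

\begin{proof}
Suppose not. Among the tuples of all sorts on which the map does not vanish, take
one with the least number $j\ge2$ of non-zero entries. Substitute $0$ for the
remaining arguments. This gives a non-zero $j$-ary map $g$ that vanishes whenever
some argument is $0$. In a return \eqref{eqReturn} of $g$, put the first entries
of $\tup{x}_1,\dots,\tup{x}_n$ in one block and all other entries in the second.
This is a non-zero absorbing polymorphism.
\end{proof}

\begin{lemma}\label{lmPlus}
$\tL$ has binary polymorphisms $-$ and $+$ satisfying
\[
x-0=x\,,\qquad x-x=0\,,\qquad x+0=0+x=x\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lmNoT}, $\tL$ has a difference map. It vanishes on constant tuples,
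and so does its return $g$. By Lemma~\ref{lmAxis} and (L1), there is an argument
for which $\alpha(x)=g(0,\dots,0,x,0,\dots,0)$ is an automorphism. Put
$x-y=\alpha^{-1}(g(y,\dots,y,x,y,\dots,y))$, with $x$ in that argument. Then
$x-0=x$ and $x-x=0$.

Let $\nu(y)=0-y$. If $\nu$ were zero, then $x-(x-y)$ would vanish on all axis
tuples, and hence be zero; but it equals $x$ when $y=x$. So $\nu$ is an
automorphism, and we put $x+y=x-\nu^{-1}(y)$.
\end{proof}

We do not claim that $+$ is commutative or associative. Call a polymorphism a
\emph{sum} if it equals $x$ on every axis tuple $(0,\dots,0,x,0,\dots,0)$. For
example, $S_n(x_1,\dots,x_n)=(\cdots(x_1+x_2)+\cdots)+x_n$ is a sum. The next
lemma uses Definition~\ref{defTUD} a second time, to combine the cyclic shifts of
$S_p$.

\begin{lemma}\label{lmCyclicSum}
For every prime $p>|\mathbf{S}|$, the template $\tL$ has a cyclic sum of arity
$p$.
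\end{lemma}

\begin{proof}
Define a homomorphism $W\colon\tL^p\to\tL^p$ by
$W(\tup{y})_i=S_p(y_i,\dots,y_p,y_1,\dots,y_{i-1})$. It commutes with cyclic
shifts, and it sends an axis tuple with entry $a$ to $(a,\dots,a)$. Write
$\langle\tup{y}\rangle$ for the set of entries of $W(\tup{y})$.

We build a new instance $J$ and a template $\tF$ over it. For each variable $v$
of $I$ and each set $X=\langle\tup{y}\rangle$ with $\tup{y}\in L_v^p$, there is a
variable $(v,X)$ with mark $\tau(v)$ and sort $X$. For each constraint $C$ with
scope $(v_1,\dots,v_n)$ and each set $Y=\langle\tup{y}\rangle$ with
$\tup{y}\in L_C^p$, there is a copy of $C$ on the variables $(v_j,\pi_j(Y))$, with
the set of tuples $Y$. All pairs $(v,\{a\})$ with $a\in L_v$ are variables of
$J$; we call them \emph{basic}. Since $\tL$ is non-trivial, the inclusion of
$\tF$ is a non-trivial unary map.

We claim that a map $\delta$ on $\tF$ that equals some $z_i$ on the basic
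variables equals $z_i$ everywhere. Let $\delta$ have arity $m$. For
$\theta\colon[m]\to[p]$, define
\[
\delta^\theta_v(\tup{y})=\delta_{(v,\langle\tup{y}\rangle)}
\bigl(W(\tup{y})_{\theta(1)},\dots,W(\tup{y})_{\theta(m)}\bigr)\,.
\]
By the construction of $J$, this is a map on $\tL$. It equals $z_i$ on all axis
tuples, including the zero tuple, so it equals $z_i$ everywhere by
Lemma~\ref{lmAxis}. Every $m$-tuple from a sort of $\tF$ occurs on the right-hand
side for some $\tup{y}$ and $\theta$. The claim follows.

The sorts at basic variables are singletons, so by the claim $\tF$ has no
difference map. As $\Gamma$ is TUD, $\tF$ has a non-trivial unary map $f$ into a
Taylor template. By the claim again, $f$ differs from every $z_i$ on the basic
variables. Let $c$ be a $p$-ary idempotent cyclic polymorphism of that Taylor
template, as in \eqref{eqCyclic}, and put
\[
\kappa(\tup{y})=c\bigl(f(W(\tup{y})_1),\dots,f(W(\tup{y})_p)\bigr)\,,
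\]
where $c$ and $f$ are taken at the variable $(v,\langle\tup{y}\rangle)$. Then
$\kappa$ is a cyclic map on $\tL$. It is non-zero, since
$\kappa_v(a,0,\dots,0)=f_{(v,\{a\})}(a)$.

A return $h(\kappa(\tup{y}_1),\dots,\kappa(\tup{y}_n))$ of $\kappa$ does not
vanish on some axis tuple, by Lemma~\ref{lmAxis}. Setting all but one suitable
list $\tup{y}_j$ to zero therefore leaves a non-zero cyclic polymorphism $g$ of
arity $p$. Its restrictions to the $p$ axes coincide, and by Lemma~\ref{lmAxis}
and (L1) they are an automorphism $\alpha$. Then $\alpha^{-1}\circ g$ is a cyclic
sum.
\end{proof}

\begin{lemma}
$\tL$ is a Taylor template.
\end{lemma}

\begin{proof}
If $g$ and $g'$ are sums of the same arity, then $g-g'$ is zero by
Lemma~\ref{lmAxis}. So $g'(\tup{a})=0$ implies $g(\tup{a})=g(\tup{a})-0=0$. Hence
all sums of a given arity vanish on the same tuples.

Let $Z$ be the set of $n\ge1$ such that the $n$-ary sums have zero diagonal.
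Clearly $1\notin Z$. Suppose that $n<n'$ both lie in $Z$. The sum
$S_n(x_1,\dots,x_n)+S_{n'-n}(x_{n+1},\dots,x_{n'})$ has the same diagonal as
$S_{n'-n}$, so $n'-n\in Z$. By Euclid's algorithm, $Z$ contains at most one
prime.

Take a prime $p>|\mathbf{S}|$ outside $Z$, and a cyclic sum of arity $p$ from
Lemma~\ref{lmCyclicSum}. Its diagonal is an automorphism by (L1). Composing with
the inverse gives an idempotent cyclic polymorphism, and
Theorem~\ref{thmTaylor} applies.
\end{proof}

The inclusion of $\tL$ now witnesses (T), contradicting Lemma~\ref{lmNoT}.

\subsection{The absorbing case}\label{ssecAbsorbing}

In this section, $\tL$ has a non-zero absorbing polymorphism $\mu$. It need not
be idempotent, so we begin by passing to a template with an idempotent one.

\begin{lemma}\label{lmProduct}
For some $m$, there is a pointed $2$-consistent subtemplate $\tP$ of $\tL^m$,
with a non-zero element in some sort, that has the following properties.
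\begin{enumerate}
\item[(P1)] $\tP$ has a binary polymorphism with $x\cdot x=x$ and
$x\cdot0=0\cdot x=0$.
\item[(P2)] For every non-zero map $g$ on $\tP$, there is a homomorphism from a
power of the image of $g$ onto $\tP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v$ with $L_v\ne\{0\}$, and let $t\in L_v^m$ list the elements of $L_v$.
By (L1), each entry $t_j$ is a value of $\mu$ on entries of $t$. Define the $j$th
coordinate of $x*y$, for $x,y$ in $\tL^m$, by applying $\mu$ to the corresponding
coordinates of $x$ in the first block and of $y$ in the second. Then $*$ is a
polymorphism of $\tL^m$ with $x*0=0*x=0$ and $t*t=t$.

Let $d(x)=x*x$, and choose $n\ge1$ with $d^{2n}=d^n$. Let $\tP$ be the image of
$d^n$. It contains $0$ and $t$, and it is $2$-consistent by
Lemma~\ref{lmClosure}. The operation $x\cdot y=d^{2n-1}(x*y)$ satisfies (P1).

A non-zero map $g$ on $\tP$ composes with $d^n$ to give a map on $\tL$ with the
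same image. By (L2), a power of this image maps onto $\tL$. So a larger power
maps onto $\tL^m$, and from there onto $\tP$.
\end{proof}

Let $r$ be the largest integer such that some non-zero polymorphism of $\tP$
vanishes on all tuples with fewer than $r$ distinct entries. The identity shows
that $r\ge1$, and $r$ is at most the largest size of a sort. By (P2), we can form
returns as in \eqref{eqReturn} for maps on $\tP$. The maximality of $r$ then
gives:
\begin{equation}\label{eqRank}
\text{a map on $\tP$ that vanishes on all tuples with at most $r$ distinct entries
is zero.}
\end{equation}
Take a polymorphism attaining $r$. By maximality, it does not vanish on some
tuple with exactly $r$ distinct entries. Identifying arguments accordingly, we
obtain a non-zero $r$-ary polymorphism $G$ of $\tP$ that vanishes whenever two of
its arguments are equal.

Let $\tU=\tP^r$, and regard $G$ as a homomorphism $\tU\to\tP$. Call a set
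$X\subseteq U_v$ \emph{degenerate} if $|X|\ge2$ and the tuples in $X$ have at
most $r$ distinct entries altogether. Let $\Sigma_N$ be the set of homomorphisms
$\sigma\colon\tU^N\to\tP$ such that
\begin{itemize}
\item $\sigma(y,\dots,y)=G(y)$ for all $y$, and
\item $\sigma(y_1,\dots,y_N)=0$ whenever $\{y_1,\dots,y_N\}$ is degenerate.
\end{itemize}
If $\sigma\in\Sigma_N$ and $\theta\colon[N]\to[N']$ is surjective, then the
corresponding minor of $\sigma$ lies in $\Sigma_{N'}$.

\begin{lemma}\label{lmSigma}
$\Sigma_N$ is non-empty for every $N\ge1$.
\end{lemma}

\begin{proof}
Write $y_i=(y_{i,1},\dots,y_{i,r})$. For $\varphi\colon[r]\to[N]$, let
$G_\varphi(y_1,\dots,y_N)=G(y_{\varphi(1),1},\dots,y_{\varphi(r),r})$. Let
$\sigma$ be the product of all the $G_\varphi$ under the operation in (P1), in
any fixed order and bracketing. By idempotence, $\sigma(y,\dots,y)=G(y)$.

Suppose that $\sigma(y_1,\dots,y_N)\ne0$. Then no $G_\varphi$ vanishes, so the
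$r$ sets $\{y_{1,j},\dots,y_{N,j}\}$, $j\in[r]$, are pairwise disjoint. If there
are at most $r$ distinct entries altogether, these sets are singletons, and
$y_1=\dots=y_N$. So $\{y_1,\dots,y_N\}$ is not degenerate.
\end{proof}

For a position $w$ of $I$ and a non-empty set $X\subseteq U_w$, define
\[
F(w,X)=\bigl\{\sigma(y_1,\dots,y_N)\ \big|\ N\ge1,\ \sigma\in\Sigma_N,\
\{y_1,\dots,y_N\}=X\bigr\}\subseteq P_w\,.
\]
For a variable $v$, we have $F(v,\{y\})=\{G(y)\}$, and $F(v,X)=\{0\}=\{G(0)\}$ if
$X$ is degenerate.

We again build an instance $J$ and a template $\tF$ over it. For each variable
$v$ of $I$ and each set $Z$ of the form $F(v,X)$, there is one variable $(v,Z)$
with mark $\tau(v)$ and sort $Z$. For each constraint $C$ with scope
$(v_1,\dots,v_n)$ and each non-empty $Y\subseteq U_C$, there is a copy $(C,Y)$ of
$C$ on the variables $(v_j,F(v_j,\pi_j(Y)))$, with the set of tuples $F(C,Y)$. We
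call the variables $(v,\{G(y)\})$ with $y\in U_v$ \emph{basic}.

\begin{lemma}\label{lmBasic}
A map on $\tF$ that equals $z_i$ on the basic variables equals $z_i$ everywhere.
\end{lemma}

\begin{proof}
Let $\delta$ be such a map, of arity $m'$, and consider elements
$a_1,\dots,a_{m'}$ of a sort $F(v,X)$. Let $\tup{b}$ list $X$ without
repetitions, and put $N=|X|$. Since the sets $\Sigma_N$ are closed under
surjective minors, there are $\sigma_1,\dots,\sigma_{m'}\in\Sigma_N$ with
$a_j=\sigma_j(\tup{b})$. For every variable $u$ of $I$ and
$\tup{y}=(y_1,\dots,y_N)\in U_u^N$, put
\[
\delta'_u(\tup{y})=\delta_{(u,F(u,\{y_1,\dots,y_N\}))}
\bigl(\sigma_1(\tup{y}),\dots,\sigma_{m'}(\tup{y})\bigr)\,.
\]
Given $N$ tuples of $U_C$ that form a set $Y$, the copy $(C,Y)$ shows that
$\delta'$ sends them into the relation of $C$. So $\delta'$ is a map on $\tP$, of
arity $rN$.

If its $rN$ arguments have at most $r$ distinct values, then $\{y_1,\dots,y_N\}$
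is a singleton or is degenerate. In both cases $\delta$ is evaluated at a basic
variable, and the value is $z_i(u)$. This includes the zero tuple, so $\delta'$
vanishes on all such tuples. By \eqref{eqRank}, $\delta'=z_i$. In particular,
$\delta(a_1,\dots,a_{m'})=\delta'_v(\tup{b})=z_i(v)$.
\end{proof}

We can now finish the proof of Theorem~\ref{thmComplete}. Some value $G(y)$ is
non-zero, so it has a non-zero coordinate in $\tL^m$. Projection onto this
coordinate is a unary map on $\tF$. It is non-trivial, because it takes different
values at the variables $(v,\{G(y)\})$ and $(v,\{0\})$, which have the same mark.
By Lemma~\ref{lmBasic}, $\tF$ has no difference map. As $\Gamma$ is TUD, there is
a non-trivial unary map $f$ from $\tF$ into a Taylor template $\tB$ over $J$.

The formula $f'_v(y)=f_{(v,\{G(y)\})}(G(y))$ defines a unary map $f'$ on $\tU$,
which is non-trivial by Lemma~\ref{lmBasic}. Apply Lemma~\ref{lmWitness} to $f'$
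to obtain a variable $v$ and $y\in U_v$. The template $\tU$ is $2$-consistent, so
it has a $1$-consistent subtemplate $\tU'$ with $U'_v=\{y\}$.

List all pairs $(w_1,a_1),\dots,(w_N,a_N)$ of a position $w_j$ and an element
$a_j\in U'_{w_j}$. For each $j$, choose a $0$-consistent subtemplate $\tE_j$ of
$\tU'$ whose set at $w_j$ is $\{a_j\}$. The product
$\tE=\tE_1\times\dots\times\tE_N$ is $0$-consistent by Lemma~\ref{lmClosure}. At
every position $w$, each tuple in $E_w$ has exactly $U'_w$ as its set of entries.
Hence any $\sigma\in\Sigma_N$, which exists by Lemma~\ref{lmSigma}, sends $E_w$
into $F(w,U'_w)$.

Form a template $\tB'$ over $I$ as follows. At a variable $u$, take the sort of
$\tB$ at $(u,F(u,U'_u))$. At a constraint $C$, take the set of $\tB$ at
$(C,U'_C)$. These fit together because $\pi_j(U'_C)=U'_{v_j}$, and $\tB'$ is a
Taylor template. The composite $f\circ\sigma$ is a homomorphism $\tE\to\tB'$. The
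sorts of $\tE$ at the roots and at $v$ are singletons, and there $f\circ\sigma$
takes the values $f'(0)$ and $f'(y)$, respectively. By Lemma~\ref{lmEvaluate},
$I$ has a solution with these values. It is non-trivial by the choice of $v$ and
$y$. This contradiction proves Theorem~\ref{thmComplete}. \qed

\subsection{The algorithms}\label{ssecAlgorithms}

\begin{theorem}\label{thmEasy}
If $\Gamma$ is TUD, then one can find a non-trivial solution to an instance of
$\NT(\Gamma)$, or report that none exists, in polynomial time.
\end{theorem}

\begin{proof}
There are at most $|D|^{|M|}$ assignments to the roots. For each of them, use
Lemma~\ref{lmCompute} to find the greatest $2$-consistent subtemplate of $\tD$
with these singletons at the roots. Accept if one of these subtemplates exists
and is non-trivial. A non-trivial solution is contained in one of them, so it
causes acceptance. The converse is Theorem~\ref{thmComplete}.

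To find a solution, note that when there are more than $|D||M|$ variables, any
solution gives the same value to two variables with the same mark. We may
therefore test all such pairs, and identify a pair for which a non-trivial
solution remains. We repeat this until at most $|D||M|$ variables are left, and
then try all assignments.
\end{proof}

We now prove Theorem~\ref{thmUnique}.

\begin{proof}
If $\Lambda^{(1)}$ is not TUD, then $\Another_1(\Lambda)$ is NP-complete. An
instance with a given solution has another one if and only if it is not uniquely
solvable. So $\Unique(\Lambda)$ is coNP-hard.

Suppose that $\Lambda^{(1)}$ is TUD. Given an instance $I$ of $\CSP(\Lambda)$,
compute the greatest $(|D|+3)$-consistent subtemplate $\tA$ of $\tD$. This
computation does not involve marks. Accept if $\tA$ exists and all its sorts are
singletons.

Every solution of $I$ is contained in $\tA$. If we accept, then $\tA$ is itself
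a solution, and hence the only one. Conversely, let $I$ have a unique solution
$z$, so that $\tA$ exists. Marking each variable $v$ by $z(v)$ makes $I$ an
instance of $\NT(\Lambda^{(1)})$ with at most $|D|$ roots. Suppose that some sort
$A_v$ contains $a\ne z(v)$. Pass to a $(|D|+2)$-consistent subtemplate with sort
$\{a\}$ at $v$. Then make the sorts at the roots singletons one at a time, losing
one level of consistency for each. The result is non-trivial, rooted, and
$2$-consistent. By Theorem~\ref{thmComplete}, $I$ has a second solution, a
contradiction. So we accept.
\end{proof}

\section{Conclusions}

We have classified, on all finite domains, the problems of finding a non-constant
solution, finding a solution outside a list of fixed length, and deciding unique
solvability. In each case the tractable languages are those that are Taylor up to
differences, and a single consistency test handles all of them.

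The natural next question is exact minimisation over non-constant assignments for
valued languages, which would extend the whole classification of \cite{FUZ} to
larger domains. Corollary~\ref{corValued} settles only the approximate version
for languages with a constant optimum. Our two cases have Boolean counterparts in
\cite{FUZ}: soft constraints on an additive structure lead to the Minimum
Distance problem, while subtraction with absorption leads to Min-Cut. Our proof
does not carry over directly, because the absorbing case combines an unbounded
number of relaxed solutions, and their costs would add up.

\end{document}
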